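# One source and one point sensor determine all three coefficients of the periodic Westervelt equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one smooth, real, time-periodic boundary source for the Westervelt equation, supported in an arbitrary boundary patch. The resulting pressure, recorded at one arbitrary point, determines the sound speed, the diffusivity and the nonlinearity coefficient, provided that the support of the nonlinearity contains a ball. If the pressure is recorded on an open part of the patch, this proviso is not needed. Uniqueness is global in the class of bounded measurable coefficients. It also holds for the problem linearized at any such coefficients.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\beta,\gamma\in L^\infty(\partial\Omega)$ be known and nonnegative, with $\gamma\not\equiv0$. Following Rainer and Kaltenbacher [1], we study $T$-periodic solutions of
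$$
(bu-\eta u^2)_{tt}-s\Delta u-\Delta u_t=0\ \text{ in }\Omega,\qquad
\beta u_t+\gamma u+\partial_\nu u=g\ \text{ on }\partial\Omega. \tag{1}
$$
The unknown triple $\theta=(s,b,\eta)$ encodes the sound speed $\sqrt{s/b}$, the diffusivity $1/b$ and the nonlinearity parameter. For $M\ge1$ put
$$
\Theta_M=\{(s,b,\eta)\in L^\infty(\Omega;\mathbb R)^3:\ M^{-1}\le s,b\le M,\ |\eta|\le M\}.
$$
For small $g$, problem (1) has a unique small solution, which is continuous up to the boundary (Section 3). "Solution" always means this one. Supports of measurable functions are essential supports.

### Previous results

* Theorem 3.1 of [1] asserts *linearized* uniqueness from three sources. It assumes $d\le3$, a $C^{1,1}$ boundary and $\beta=0$. The linearization is at constant $s,b$, at $\eta=0$, and at reference states that need not solve (1). Section 6 shows that this assertion fails for the time-harmonic reference states proposed there.
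* Acosta and Palacios [2] prove global uniqueness of all three coefficients in a divergence-form variant of (1). They use the whole Robin-to-Dirichlet map, that is, infinitely many complex sources and observation on the whole boundary.
* For the third-order Jordan–Moore–Gibson–Thompson model, Kaltenbacher [3] proves *local* uniqueness of the nonlinearity from one source, and of nonlinearity and sound speed from two.
* For *linear* diffusion and strongly damped wave equations, one designed source is known to suffice when the observation is made on an open part of the boundary [4–7].
* Salo and Tzou [8] recover $q$ in $\Delta u+qu^m=0$ from observations at one point. They use infinitely many sources, and the linear part of the equation is known.

### New results

**Theorem 1.** Let $I\subset(0,T)$ be a nonempty open interval and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. There is a real $T$-periodic function $g_*\in C^\infty(\mathbb R\times\mathbb R^d)$, whose restriction to $[0,T]\times\partial\Omega$ vanishes outside $I\times\Gamma$, with the following property.

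For every $M$ there is $\varepsilon_M>0$ such that the statements below hold for each fixed $\varepsilon\in(0,\varepsilon_M]$. Here $u_\theta$ is the solution of (1) with $g=\varepsilon g_*$, the triples $\theta,\tilde\theta\in\Theta_M$ and the point $x_0\in\overline\Omega$ are arbitrary, and $\Sigma\subset\Gamma$ is any nonempty relatively open set.

**(a)** If $u_\theta(t,x_0)=u_{\tilde\theta}(t,x_0)$ for $t\in I$, then $\eta=\tilde\eta$ a.e. in $\Omega$, and $(s,b)=(\tilde s,\tilde b)$ a.e. on $\{\eta\ne0\}$. If moreover $\operatorname{supp}\eta$ contains a ball, then $\theta=\tilde\theta$ a.e. in $\Omega$.

**(b)** If $u_\theta=u_{\tilde\theta}$ on $I\times\Sigma$, then $\theta=\tilde\theta$, with no condition on $\eta$.

**(c)** Let $\dot u$ be the derivative of $u_\theta$ with respect to $\theta$ in a direction $\dot\theta\in L^\infty(\Omega)^3$. If $\dot u=0$ on $I\times\Sigma$, then $\dot\theta=0$. If $\operatorname{supp}\eta$ contains a ball, it suffices that $\dot u=0$ on $I\times\{x_0\}$.

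Thus an arbitrarily small nonlinear inclusion, at an unknown position, lets one scalar time signal determine all three coefficients everywhere.

**Corollary 2.** Let $\mathcal C\subset\Theta_M$ be a compact subset of a finite-dimensional subspace of $L^\infty(\Omega)^3$. Suppose that $\operatorname{supp}\eta$ contains a ball for each element of $\mathcal C$. Then there are finitely many times $\tau_1,\dots,\tau_N\in I$ and a constant $C$ such that
$$
\|\theta-\tilde\theta\|_\infty\le C\max_{i\le N}|u_\theta(\tau_i,x_0)-u_{\tilde\theta}(\tau_i,x_0)|
\qquad(\theta,\tilde\theta\in\mathcal C).
$$

To my knowledge, Theorem 1 is the first global uniqueness result for the three coefficients from finitely many sources. The source is explicit, but it is broadband and is not a product of a function of $t$ and a function of $x$. No stability estimate is claimed for infinite-dimensional classes, and I do not know whether one point suffices when $\eta\equiv0$.

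### Method and credit

Switching on infinitely many inputs at successive times, and separating them by time analyticity, is an idea from the linear theory [4–7]. We adapt it to a quasilinear periodic problem, where there is no superposition principle and the initial state is unknown. Analyticity is proved by Angenent's parameter trick [9], localized as in [10].

We then use higher-order linearization [11, 8], up to order four, near zero frequency. The main new step is that the frequency dependence separates the individual wave interactions. This turns the nonlinear region into a set of interior sources and receivers.

We also need a Robin version, on Lipschitz domains, of the density theorem of Dos Santos Ferreira, Kenig, Sjöstrand and Uhlmann [12]. We prove it below. The Kelvin transform and the corrected exponentials in that proof come from [12].

## 2. Products of harmonic functions

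Function spaces are complex and pairings are bilinear. Fix $p>d$, with conjugate exponent $p'$. The form
$$
\mathfrak a(u,\phi)=\int_\Omega\nabla u\cdot\nabla\phi\,dx+\int_{\partial\Omega}\gamma u\phi\,dS
$$
is coercive on $H^1(\Omega)$. For $\ell\in W^{1,p'}(\Omega)^*$, let $G\ell\in H^1(\Omega)$ solve $\mathfrak a(G\ell,\cdot)=\ell$.

Every such $\ell$ has the form $\phi\mapsto\int f_0\phi+\sum_j\int f_j\partial_j\phi$ with $f_j\in L^p(\Omega)$. Nittka's theorem [13, §3] states that the solution of the Robin problem with such data is Hölder continuous on $\overline\Omega$, with the corresponding estimate. Hence
$$
G:W^{1,p'}(\Omega)^*\to C(\overline\Omega)\quad\text{is bounded and compact.} \tag{2}
$$
This defines $GF$ for $F\in L^p(\Omega)$, and the harmonic function $h_f=G(f\,dS)$ for $f\in L^p(\partial\Omega)$. Elements of $L^p(\Gamma)$ are extended by zero.

For $F\in L^1(\Omega)$, define $GF\in W^{1,p'}(\Omega)$ by duality: $\ell(GF)=\int F\,G\ell$ for all $\ell$. By symmetry of $\mathfrak a$, this extends the previous definition. For $F'\in L^p(\Omega)$, $f\in L^p(\partial\Omega)$ and $\phi\in C^\infty(\mathbb R^d)$ we obtain
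$$
\int_\Omega F\,GF'=\int_\Omega F'\,GF,\qquad
\int_\Omega Fh_f=\int_{\partial\Omega}f\,GF,\qquad
\mathfrak a(GF,\phi)=\int_\Omega F\phi. \tag{3}
$$
The last identity follows by taking $\ell=\mathfrak a(\phi,\cdot)$.

In the same way, define $k\in W^{1,p'}(\Omega)$ by $\ell(k)=(G\ell)(x_0)$. Then $\mathfrak a(k,\phi)=\phi(x_0)$ for smooth $\phi$. So $k\not\equiv0$, and $k$ is harmonic in the connected set $\Omega\setminus\{x_0\}$. Therefore
$$
(GF)(x_0)=\int_\Omega kF\quad(F\in L^p(\Omega)),\qquad k\neq0\ \text{ a.e.} \tag{4}
$$

**Lemma 3.** Let $F\in L^1(\Omega)$. Each of the following conditions implies $F=0$.

(i) For some ball $B\subset\Omega$, we have $\int F\,G\phi\,G\psi=0$ for all $\phi,\psi\in C_c^\infty(B)$.

(ii) For some nonempty relatively open $\Gamma\subset\partial\Omega$, we have $\int Fh_{f_1}h_{f_2}=0$ for all $f_1,f_2\in L^p(\Gamma)$.

*Proof.* Suppose $F\ne0$, and extend $F$ by zero. For a point $a\notin\operatorname{supp}F$ and $\zeta\in\mathbb C^d$ with $\zeta\cdot\zeta=0$, put
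$$
R=\operatorname{dist}(a,\operatorname{supp}F),\qquad y(x)=\frac{x-a}{|x-a|^2},\qquad
E_\zeta(x)=|x-a|^{2-d}e^{\zeta\cdot y(x)}.
$$
The function $E_\zeta$ is the Kelvin transform of a harmonic exponential, so it is harmonic away from $a$.

*Claim.* Suppose that for all such $\zeta$ there are functions $r_\zeta$ with
$$
\|r_\zeta\|_\infty\le C(1+|\zeta|)e^{|\operatorname{Re}\zeta|/R_0},\qquad
\int F\,(E_\zeta-r_\zeta)(E_{\bar\zeta}-r_{\bar\zeta})=0. \tag{5}
$$
Then $R\ge R_0$.

Assume instead that $R<R_0$. Let $\mathfrak m$ be the push-forward of $|x-a|^{4-2d}F\,dx$ under $y$. Its support is compact and contains a point with $|y|=1/R$. For $\xi\in\mathbb R^d$, choose a real vector $\xi^\perp\perp\xi$ of the same length, and take $\zeta=(\xi+i\xi^\perp)/2$. Then (5) gives
$$
\Big|\int e^{\xi\cdot y}\,d\mathfrak m\Big|\le C(1+|\xi|)^2e^{R_1|\xi|},\qquad
R_1=\tfrac12\big(R^{-1}+R_0^{-1}\big)<R^{-1}.
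$$
Fix $R_2\in(R_1,R^{-1})$. Every sufficiently fine mollification $\varphi\in C_c^\infty(\mathbb R^d)$ of $\mathfrak m$ satisfies $|\int e^{\xi\cdot y}\varphi\,dy|\le Ce^{R_2|\xi|}$.

For a unit vector $\omega$, the entire function $\lambda\mapsto\int e^{\lambda\omega\cdot y}\varphi\,dy$ has exponential type and is bounded on the imaginary axis. The Phragmén–Lindelöf principle in each quadrant bounds it by $Ce^{R_2|\operatorname{Re}\lambda|}$. By the Paley–Wiener theorem, $\varphi$ has integral zero over every hyperplane $\{\omega\cdot y=c\}$ with $|c|>R_2$.

Helgason's support theorem [14, Ch. I] says that a compactly supported continuous function with this property vanishes for $|y|>R_2$. Hence so does $\mathfrak m$. This contradiction proves the claim.

Below, $f_\zeta=(\partial_\nu+\gamma)E_\zeta$. At boundary points with $|x-a|\ge R_0$ we have $|f_\zeta|\le C(1+|\zeta|)e^{|\operatorname{Re}\zeta|/R_0}$.

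*(i)* Since $G(-\Delta\chi)=\chi$ for $\chi\in C_c^\infty(B)$, we have $F=0$ on $B$. Let $O$ be the component of $\Omega\setminus\operatorname{supp}F$ that contains $B$. For $\phi\in C_c^\infty(B)$, the function $G(FG\phi)$ is harmonic in $O$ and vanishes on $B$, by (3). So it vanishes on $O$, and the hypothesis extends to $\psi\in C_c^\infty(O)$. Exchanging the roles of $\phi$ and $\psi$ extends it to all $\phi,\psi\in C_c^\infty(O)$.

Since $O\neq\Omega$, there is a point of $\partial O\cap\Omega$, and it lies in $\operatorname{supp}F$. Choose $a\in O$ so close to it that $R<R_0:=\operatorname{dist}(a,\partial\Omega)$. Let $\chi\in C_c^\infty(O)$ equal $1$ near $a$. Then $\phi_\zeta=-\Delta((1-\chi)E_\zeta)$ belongs to $C_c^\infty(O)$, and
$$
G\phi_\zeta=(1-\chi)E_\zeta-h_{f_\zeta}.
$$
By (2), condition (5) holds with $r_\zeta=h_{f_\zeta}$. This contradicts the claim.

*(ii)* Choose a ball $B'=B(a,R_0)$ with $a\notin\overline\Omega$, $B'\cap\Omega\ne\emptyset$ and $B'\cap\partial\Omega\subset\Gamma$. Now $E_\zeta=h_{f_\zeta}$ in $\Omega$. So (5) holds with $r_\zeta=h_{f'}$, where $f'=1_{\partial\Omega\setminus\Gamma}f_\zeta$. By the claim, $F=0$ on $B'$.

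Suppose that $w\in L^\infty(\Omega)$ satisfies $\int Fwh_f=0$ for all $f\in L^p(\Gamma)$. By (3), the function $Y=G(Fw)$ has zero trace on $\Gamma$, and $\mathfrak a(Y,\phi)=0$ for $\phi\in C_c^\infty(B')$. Its extension by zero is therefore harmonic in $B'$. It vanishes near $a$, hence in all of $B'$. Thus $\int Fw\,G\phi=0$ for all $\phi\in C_c^\infty(B'\cap\Omega)$.

Apply this first with $w=h_{f_1}$, and then with $w=G\psi$ for $\psi\in C_c^\infty(B'\cap\Omega)$. We obtain the hypothesis of (i). ∎

## 3. The forward problem

We solve (1) for all $t\in\mathbb R$, with sources in $\mathbb G=C_b^2(\mathbb R;L^p(\partial\Omega))$ that need not be periodic. The constants in the construction are uniform over $\theta\in\Theta_M$.

### A first-order system

Let $\mu=dx+\beta\,dS$, a measure on $\overline\Omega$. On $\partial\Omega$ we set $b=1$ and $s=\eta=0$, and we extend elements of $L^p(\Omega)$ by zero. Define
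$$
D=\{G(F\mu):F\in L^p(\mu)\},\qquad A\,G(F\mu)=F,\qquad\|w\|_D=\|Aw\|_{L^p(\mu)}.
$$
By (2), $D$ embeds compactly in $C(\overline\Omega)$.

Write $h(t)=h_{g(t)}$, $u=w+h$ and $m=bu-\eta u^2$. Problem (1) is equivalent to
$$
m_t+Aw=v+sm\ \text{ in }L^p(\mu),\qquad v_t=-sv-s^2m\ \text{ in }L^p(\Omega). \tag{6}
$$
Indeed, the first equation is the weak form of the boundary condition together with $v=m_t-\Delta u-sm$. The second then reads $m_{tt}=(s+\partial_t)\Delta u$.

Put $U=(w,v)$, $H=(h,h_t)$, $X_0=L^p(\mu)\times L^p(\Omega)$ and $X_1=D\times L^p(\Omega)$. Then (6) becomes
$$
U'=\Phi_\theta(U,H):=\Big(\frac{-Aw+v+sm}{b-2\eta u}-h_t,\ -sv-s^2m\Big). \tag{7}
$$
Its linear part $\mathcal A=D_U\Phi_\theta(0,0):X_1\to X_0$ is
$$
\mathcal A(w,v)=\big(b^{-1}(-Aw+v)+sw,\ -sv-s^2bw\big).
$$
We also set
$$
q_z=\frac{z^2b}{s+z}\ \text{ in }\Omega,\qquad q_z=z\ \text{ on }\partial\Omega.
$$

**Lemma 4.** For $\operatorname{Re}z\ge0$, the operator $z-\mathcal A$ is invertible and $\|(z-\mathcal A)^{-1}\|_{X_0\to X_0}\le C/(1+|z|)$.

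*Proof.* The form $\mathfrak a$, with domain $H^1(\Omega)$, is a densely defined symmetric Dirichlet form on $L^2(b\mu)$. By Stein's theorem [15, Ch. III], a symmetric sub-Markovian semigroup is bounded analytic on $L^p$, with angle and bound depending only on $p$. Here the $L^p$ generator is $-b^{-1}A$, with domain $D$. The operator $\mathcal A$ is a uniformly bounded perturbation of $\operatorname{diag}(-b^{-1}A,0)$. So a Neumann series proves the lemma for $|z|\ge C_1$.

For $|z|\le C_1$, the equation $(z-\mathcal A)(w,v)=(F_1,F_2)$ is equivalent to
$$
v=\frac{F_2-s^2bw}{s+z},\qquad (A+q_z)w=F:=bF_1+\frac{F_2}{s+z}.
$$
It suffices to invert $A+q_z:D\to L^p(\mu)$ with a uniform bound. For $|z|\le c_1$ with $c_1$ small, use a Neumann series.

For $c_1\le|z|\le C_1$, test the equation with $\bar z\bar w$ and take real parts. Since
$$
\operatorname{Re}(\bar zq_z)\ge \frac{b|z|^4}{|s+z|^2}\ge c>0,
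$$
we get $\|w\|_{L^2(\mu)}\le C\|F\|_{L^p(\mu)}$. Interpolation between $L^2$ and $L^\infty$ gives
$$
\|w\|_D\le\|F\|_{L^p(\mu)}+C\|w\|_D^{1-2/p}\|w\|_{L^2(\mu)}^{2/p}.
$$
Hence $\|w\|_D\le C\|F\|_{L^p(\mu)}$. Finally, $A+q_z$ is a compact perturbation of an isomorphism, so it is invertible. ∎

Let
$$
\mathbb E=C_b^{1/2}(\mathbb R;X_1),\qquad \mathbb F=C_b^{1/2}(\mathbb R;X_0),\qquad \mathbb H=C_b^{1/2}(\mathbb R;C(\overline\Omega)^2).
$$
By Lemma 4, $\mathcal A$ generates an analytic semigroup with $\|\mathcal A^je^{t\mathcal A}\|\le Ct^{-j}e^{-ct}$ for $j=0,1,2$. For such a semigroup, maximal Hölder regularity on the line [16, §4.4] states that
$$
\mathcal KF(t)=\int_{-\infty}^te^{(t-\tau)\mathcal A}F(\tau)\,d\tau
$$
is the unique bounded solution of $U'=\mathcal AU+F$, and that $\mathcal K:\mathbb F\to\mathbb E$ is bounded. Its norm is controlled by the preceding constants.

To include derivatives with respect to the coefficients, let $\theta'$ be a complex triple near $\theta$ in $L^\infty(\Omega)^3$. Put $\mathcal N(U,H)=\Phi_{\theta'}(U,H)-\mathcal AU$.

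The space $C_b^{1/2}(\mathbb R;L^\infty(\mu))$ is a Banach algebra. So $\mathcal N$ is a bounded holomorphic $\mathbb F$-valued function of $(U,H,\theta'-\theta)$ on a fixed ball in $\mathbb E\times\mathbb H\times L^\infty(\Omega)^3$. On a smaller ball, Cauchy's estimates give
$$
\|\mathcal N(0,H)\|\le C\|H\|,\qquad\|D_U\mathcal N\|\le C(\|U\|+\|H\|+\|\theta'-\theta\|).
$$
Hence there are $r,r_1>0$ with the following property. If $\|H\|<r_1$ and $\|\theta'-\theta\|<r_1$, then $U\mapsto\mathcal K\mathcal N(U,H)$ maps $\{\|U\|_{\mathbb E}\le r\}$ into $\{\|U\|_{\mathbb E}\le r/2\}$, with Lipschitz constant at most $1/4$.

The fixed point is the unique solution of (7), with coefficients $\theta'$, that satisfies $\|U\|_{\mathbb E}\le r$. Choose $r_2>0$ so that $\|g\|_{\mathbb G}<r_2$ implies $\|H\|<r_1$. For these sources we define the *small solution*
$$
\mathcal S_{\theta'}(g)=w+h\in C_b(\mathbb R;C(\overline\Omega)).
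$$
It is real when the data are real.

**Proposition 5.** For sources of norm less than $r_2$, the following hold.

1. $\mathcal S_{\theta'}(g)$ is holomorphic in $(\theta',g)$ and commutes with time translations. In particular, a periodic source gives a solution with the same period.
2. If $g=\hat g$ for $t\le t_0$, then $\mathcal S_{\theta'}(g)=\mathcal S_{\theta'}(\hat g)$ for $t\le t_0$.
3. If $g-\hat g$ and its first two derivatives tend to zero as $t\to+\infty$, then $\mathcal S_{\theta'}(g)(t)-\mathcal S_{\theta'}(\hat g)(t)\to0$ in $C(\overline\Omega)$.
4. If $g$ is real analytic in $t$ near $t_0$, then $\mathcal S_{\theta'}(g)(t)$ extends holomorphically in $(\theta',t)$ for $t$ in a complex disc about $t_0$. The disc is independent of $\theta'$.

*Proof.* Statements 1 and 2 hold for the Picard iterates starting at zero, and they pass to the uniform limit.

For 3, let $\mathbb E_0\subset\mathbb E$ and $\mathbb F_0\subset\mathbb F$ be the closed subspaces of functions whose norm on $[t,\infty)$ tends to zero as $t\to\infty$. Functions vanishing for large $t$ are dense in $\mathbb F_0$. For such $F$ we have $\mathcal KF(t)=e^{(t-t_0)\mathcal A}\mathcal KF(t_0)$ for some $t_0$ and all $t\ge t_0$, so $\mathcal KF\in\mathbb E_0$. Thus $\mathcal K\mathbb F_0\subset\mathbb E_0$.

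The map $\mathcal N$ acts pointwise in time, and its Lipschitz estimates hold uniformly on all half-lines. By induction, the differences of the Picard iterates for $g$ and $\hat g$ lie in $\mathbb E_0$. So does their limit.

For 4, take a real $\chi\in C_c^\infty(\mathbb R)$, supported sufficiently near $t_0$, with $\chi(t_0)=1$. Then $H_\lambda(t)=H(t+\lambda\chi(t))$ is a holomorphic $\mathbb H$-valued function of small $\lambda\in\mathbb C$. For small $|\lambda|$, uniformly in $\theta'$, the map
$$
V\mapsto\mathcal K\big[\mathcal N(V,H_\lambda)+\lambda\chi'\,\Phi_{\theta'}(V,H_\lambda)\big]
$$
is still a contraction of the ball of radius $r$. Its fixed point $V_\lambda$ is holomorphic in $(\theta',\lambda)$.

For small real $\lambda$, the function $t\mapsto U(t+\lambda\chi(t))$ lies in that ball and solves $V'=(1+\lambda\chi')\Phi_{\theta'}(V,H_\lambda)$. It therefore equals $V_\lambda$. So $U(t_0+\lambda)=V_\lambda(t_0)$, which gives the extension. ∎

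### Differences and derivatives

We prove the nonlinear and the linearized statements together. For a quantity $Y$ depending on the coefficients, $\delta Y$ denotes either
$$
Y_\theta-Y_{\tilde\theta}\qquad\text{or}\qquad\partial_\tau Y_{\theta+\tau\dot\theta}\big|_{\tau=0}.
$$
In the second case we put $\tilde\theta=\theta$. A tilde means evaluation at $\tilde\theta$. In both cases,
$$
\delta(YZ)=Y\,\delta Z+(\delta Y)\tilde Z.
$$
The map $g\mapsto\delta\mathcal S(g)$ is holomorphic. It has the translation, causality, decay and time-analyticity properties of Proposition 5. In the derivative case this follows from Cauchy's formula in $\tau$ and dominated convergence.

## 4. The source and the information it produces

### Construction

Choose real functions $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\mathbb R^d)$ that vanish on $\partial\Omega\setminus\Gamma$ and whose traces span a dense subspace of $L^p(\Gamma)$. Let $\mathcal Q$ be the rational span of
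$$
\varphi_i(x)\cos\omega t,\qquad\varphi_i(x)\sin\omega t\qquad(i\ge1,\ \omega\in\mathbb Q).
$$
The set $\mathcal Q$ is countable, and each of its elements is periodic in time. Let $Q_1,Q_2,\dots$ list every element of $\mathcal Q$ infinitely often. Put
$$
\Psi_0=0,\qquad\Psi_j=\lambda_jQ_j,\qquad\lambda_j=\frac{2^{-j}}{1+\|Q_j\|_{C_b^{j+1}(\mathbb R^{1+d})}}.
$$

Choose $t_1<t_2<\cdots$ in $I$ with limit $t_\infty\in I$. Choose a real $\kappa\in C_c^\infty(I)$ equal to $1$ on $[t_1,t_\infty]$. Let $\sigma(t)=e^{-1/t}$ for $t>0$ and $\sigma(t)=0$ for $t\le0$. Define
$$
g_*(t)=\kappa(t)\sum_{i\ge1}\sigma(t-t_i)\big(\Psi_i(t)-\Psi_{i-1}(t)\big),\qquad 0\le t\le T, \tag{8}
$$
and extend it $T$-periodically. The series converges with all derivatives, so $g_*$ is smooth. It has the support required in Theorem 1.

Define auxiliary sources $g_j$ by
$$
g_j=g_*\ \text{ for }t\le t_{j+1},\qquad
g_j=\sum_{i\le j}\sigma(t-t_i)(\Psi_i-\Psi_{i-1})\ \text{ for }t\ge t_1.
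$$
The two formulas agree on $[t_1,t_{j+1}]$. The sources $g_*$, $g_j$ and $\Psi_j$ are bounded in $\mathbb G$ by one constant $C_*$. Set $\varepsilon_M=r_2/(2C_*)$ and fix $0<\varepsilon\le\varepsilon_M$.

**Proposition 6.** Suppose that $\delta\mathcal S(\varepsilon g_*)(t,x_0)=0$ for $t\in I$. Then for all $N\ge1$, $z_j\in i\mathbb Q$ and $f_j\in L^p(\Gamma)$,
$$
\delta D^N\mathcal S(0)[e^{z_1t}f_1,\dots,e^{z_Nt}f_N]\,(0,x_0)=0. \tag{9}
$$

*Proof.* By causality, $\delta\mathcal S(\varepsilon g_j)(t,x_0)=0$ on $(t_j,t_{j+1})$. The source $g_j$ is analytic on $(t_j,\infty)$. Hence this function is analytic there too, and it vanishes for all $t>t_j$.

As $t\to\infty$, the difference $g_j-\Psi_j$ tends to zero together with its derivatives. Proposition 5(3) gives $\delta\mathcal S(\varepsilon\Psi_j)(t,x_0)\to0$. This function is periodic, so it vanishes identically.

Fix $Q\in\mathcal Q$. The holomorphic function $\lambda\mapsto\delta\mathcal S(\lambda Q)(0,x_0)$ vanishes at $\varepsilon\lambda_j$ whenever $Q_j=Q$. These nonzero numbers accumulate at $0$, so all its Taylor coefficients vanish.

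By polarization, the symmetric multilinear form in (9) vanishes on the rational vector space $\mathcal Q$. It therefore vanishes on the complex span of $\mathcal Q$, which contains $e^{zt}\varphi_i$ for every $z\in i\mathbb Q$. Continuity in the $f_j$ finishes the proof. ∎

### The multilinear responses

For small complex $z$, define an operator on $C(\overline\Omega)$ by
$$
L_z=(1+A^{-1}q_z)^{-1}.
$$
It is holomorphic in $z$, and $L_0=1$. Since $\delta q_z$ vanishes on $\partial\Omega$,
$$
\delta L_z=-L_z\,G\,(\delta q_z)\,\tilde L_z,\qquad
\delta q_z=z^2\,\delta(b/s)-z^3\,\delta(b/s^2)+O(|z|^4). \tag{10}
$$
Here functions act as multiplication operators.

Write $h_j=h_{f_j}$. For a finite nonempty index set $J$, write $z_J=\sum_{j\in J}z_j$. Take the $z_j$ small and imaginary.

By translation invariance and multilinearity, the mixed derivative of $\mathcal S$ at $0$ in the directions $e^{z_jt}f_j$, $j\in J$, has the form $e^{z_Jt}u_J(x)$. The same is true for $w$ and $v$. Differentiating (6) and eliminating $v$ gives
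$$
u_{\{j\}}=L_{z_j}h_j,\qquad
u_J=z_J^2\,L_{z_J}G\Big(\frac{\eta}{s+z_J}\sum_{\emptyset\ne K\subsetneq J}u_Ku_{J\setminus K}\Big)\quad(|J|\ge2). \tag{11}
$$
We used the identity $z-s+s^2/(s+z)=z^2/(s+z)$.

Formula (11) defines holomorphic functions of $(z_j)_{j\in J}$ near the origin. Under the hypothesis of Proposition 6, continuity and the identity theorem give
$$
\delta u_J(x_0)=0\quad\text{for all }J,\text{ all }f_j\in L^p(\Gamma),\text{ and all small }z_j\in\mathbb C. \tag{12}
$$

## 5. Recovery of the coefficients

Assume (12). Put $\alpha=\eta/s$, and for $\phi,\psi\in C(\overline\Omega)$ define
$$
[\phi,\psi]=G(\alpha\phi\psi)\in C(\overline\Omega).
$$
The functions $h_j$ always range over $\{h_f:f\in L^p(\Gamma)\}$.

**Lemma 7.** Let $F\in L^{p'}(\Omega)$ satisfy $\int F\,[h_1,h_2]=0$ for all $h_1,h_2$. Then both $GF$ and $F$ vanish a.e. on $\{\eta\ne0\}$.

*Proof.* By (3), $\int\alpha\,(GF)\,h_1h_2=0$. Lemma 3(ii) gives $\alpha\,GF=0$. Since $-\Delta GF=F$, interior regularity gives $GF\in W^{2,p'}_{\rm loc}(\Omega)$. The gradient of a Sobolev function vanishes a.e. on its zero set. Applying this twice shows that $F=0$ a.e. on $\{GF=0\}$. ∎

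### Step 1. The nonlinearity

Take $J=\{1,2\}$ in (12) and divide by $2z_J^2$. This gives
$$
\delta\Big(L_{z_J}G\Big(\frac{\eta}{s+z_J}\,(L_{z_1}h_1)(L_{z_2}h_2)\Big)\Big)(x_0)=0
$$
near $z_1=z_2=0$. By (10), $\delta L_z=O(|z|^2)$.

The term of order zero is $\int k\,\delta(\eta/s)\,h_1h_2=0$. By Lemma 3(ii) and (4), $\delta(\eta/s)=0$. The term of order one is then
$$
-z_J\int k\,\delta(\eta/s^2)\,h_1h_2=0,
$$
so $\delta(\eta/s^2)=0$ as well.

Apply the product rule to $\eta/s=(\eta/s^2)s$ and to $\eta=(\eta/s)s$. We obtain
$$
\eta\,\delta s=0,\qquad\delta\eta=0,\qquad\text{and hence}\qquad\delta\frac{\eta}{s+z}=0. \tag{13}
$$

### Step 2. Separating the interactions

**Proposition 8.** Suppose that $\delta q_z=z^n\rho+O(|z|^{n+1})$, where $n\ge2$ and $\rho\in L^\infty(\Omega)$. Then $\rho=0$ a.e. on $\{\eta\neq0\}$. If $\operatorname{supp}\eta$ contains a ball, then $\rho=0$ a.e. in $\Omega$.

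*Proof.* Put $P\phi=G(\rho\phi)$. By (10), $\delta L_z=-z^nP+O(|z|^{n+1})$.

A *tree* on $J$ is a family $\mathcal T$ of subsets obtained by starting from $J$, splitting it into two nonempty parts, and continuing to split until singletons remain. Iterating (11) gives
$$
u_J=2^{|J|-1}\sum_{\mathcal T}\Big(\prod_{K\in\mathcal T,\ |K|\ge2}z_K^2\Big)V_{\mathcal T}(z).
$$
The expression $V_{\mathcal T}(z)$ contains one operator $L_{z_K}$ for each $K\in\mathcal T$. By (13), $\delta$ annihilates all its other ingredients. At $z=0$ it is the iterated bracket of the $h_j$ described by $\mathcal T$.

Let $c(\mathcal T,K)$ be the value at $x_0$ of this iterated bracket after $P$ has been applied to the subexpression indexed by $K$. For example, for the tree $[[h_1,h_2],h_3]$ and $K=\{1,2\}$, it is $[P[h_1,h_2],h_3](x_0)$. The product rule gives
$$
\delta V_{\mathcal T}(z)(x_0)=-\sum_{K\in\mathcal T}c(\mathcal T,K)\,z_K^n+O(|z|^{n+1}).
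$$
Every tree has exactly $|J|-1$ members that are not singletons. For $|J|\ge2$, take the lowest-order homogeneous part of (12) and cancel $z_J^2$. We obtain the polynomial identity
$$
\sum_{\mathcal T}\Big(\prod_{K\in\mathcal T,\ 2\le|K|<|J|}z_K^2\Big)\sum_{K\in\mathcal T}c(\mathcal T,K)\,z_K^n=0. \tag{14}
$$
We use it for two, three and four waves.

*Two waves.* The polynomial (14) is a combination of $z_1^n$, $z_2^n$ and $(z_1+z_2)^n$. Since $n\ge2$, the coefficient of $z_1^{n-1}z_2$ gives
$$
0=(P[h_1,h_2])(x_0)=\int k\rho\,[h_1,h_2].
$$
By Lemma 7 and (4), $\rho=0$ a.e. on $\{\eta\neq0\}$. This is the first assertion.

Lemma 7 also gives $\alpha\,G(k\rho)=0$. So for all continuous $\phi,\psi$,
$$
(P[\phi,\psi])(x_0)=\int G(k\rho)\,\alpha\phi\psi=0.
$$
Therefore *all terms with $K=J$ vanish in* (14), for every $J$.

*Three waves.* The only remaining terms that involve all three variables are multiples of $(z_i+z_j)^2z_l^n$, where $\{i,j,l\}=\{1,2,3\}$. Since $n\ge2$, the monomial $z_1z_2z_3^n$ occurs only for $l=3$. Hence
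$$
0=[[h_1,h_2],Ph_3](x_0)=\int k\alpha\,(Ph_3)\,[h_1,h_2].
$$
Lemma 7, applied to $F=k\alpha\,Ph_3$, gives $\alpha\,Ph_3=0$ for every $h_3$. So a bracket vanishes whenever one of its arguments is some $Ph_j$. Therefore *all terms with $|K|=1$ also vanish in* (14).

*Four waves.* A tree that contains a three-element set now contributes a polynomial in those three variables only. The other trees contribute multiples of
$$
z_K^{n+2}\,z_{J\setminus K}^2,\qquad|K|=2.
$$
The monomial $z_1^2z_2^nz_3z_4$ has total degree two in the variables of $J\setminus K$ only when $K=\{1,2\}$. Its coefficient therefore gives
$$
0=[P[h_1,h_2],[h_3,h_4]](x_0)=\int k\alpha\,\big(P[h_1,h_2]\big)\,[h_3,h_4].
$$
By Lemma 7,
$$
\alpha\,P[h_1,h_2]=0\qquad\text{for all }h_1,h_2. \tag{15}
$$

*Conclusion.* Let $B\subset\Omega$ be a ball contained in $\operatorname{supp}\eta$. A continuous function that vanishes a.e. on $\{\eta\ne0\}$ vanishes on $B$. So (15) and (3) give, for $\phi\in C_c^\infty(B)$,
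$$
0=\int\phi\,P[h_1,h_2]=\int\alpha\,(PG\phi)\,h_1h_2.
$$
By Lemma 3(ii), $\alpha\,PG\phi=0$. Since $PG\phi$ is continuous, it vanishes on $B$. Thus
$$
\int\rho\,G\phi\,G\psi=\int\psi\,PG\phi=0\qquad\text{for all }\phi,\psi\in C_c^\infty(B).
$$
Lemma 3(i) gives $\rho=0$. ∎

### Proof of Theorem 1

*Observation at a point.* Suppose that $\delta u=0$ on $I\times\{x_0\}$. Proposition 6 gives (12). By (13), $\delta\eta=0$ in $\Omega$ and $\delta s=0$ on $\{\eta\ne0\}$. Proposition 8 with $n=2$ gives $\delta(b/s)=0$ on that set. Hence $\delta b=0$ there.

If $\operatorname{supp}\eta$ contains a ball, Proposition 8 gives $\delta(b/s)=0$ in all of $\Omega$. By (10), we may apply it again with $n=3$, and we get $\delta(b/s^2)=0$. The product rule for $b/s=(b/s^2)s$ and for $b=(b/s)s$ then yields $\delta s=\delta b=0$. This proves (a) and the second assertion of (c).

*Observation on $\Sigma$.* Now (12) holds at every $x_0\in\Sigma$, and (13) gives $\delta\eta=0$. Suppose that $\delta q_z=z^n\rho+O(|z|^{n+1})$. Then (12) with $J=\{1\}$, together with (10), gives $G(\rho h_{f_1})=0$ on $\Sigma$. By (3),
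$$
\int\rho\,h_{f_1}h_{f_2}=0\qquad\text{for all }f_1,f_2\in L^p(\Sigma).
$$
Lemma 3(ii), applied to $\Sigma$, gives $\rho=0$. Use this for $n=2$ and then for $n=3$. As before, $\delta s=\delta b=0$. This proves (b) and the first assertion of (c). ∎

### Proof of Corollary 2

Let $(\tau_i)$ be a dense sequence in $I$. If the corollary fails, then for each $N$ there are $\theta_N\ne\tilde\theta_N$ in $\mathcal C$ with
$$
\max_{i\le N}|u_{\theta_N}(\tau_i,x_0)-u_{\tilde\theta_N}(\tau_i,x_0)|\le N^{-1}\|\theta_N-\tilde\theta_N\|_\infty.
$$
Along a subsequence, $\theta_N\to\theta$, $\tilde\theta_N\to\tilde\theta$, and the normalized differences converge to a unit vector $\dot\theta$. Theorem 1(a) gives $\theta=\tilde\theta$.

Divide the inequality by $\|\theta_N-\tilde\theta_N\|_\infty$. The solution is continuously differentiable in the coefficients, so in the limit $\dot u(\tau_i,x_0)=0$ for all $i$. This contradicts Theorem 1(c). ∎

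## 6. The time-harmonic reference states of [1] do not suffice

The remark following Theorem 3.1 of [1] verifies the hypotheses of that theorem for reference states $\phi(x)\psi_j(t)$ with
$$
\psi_j=\cos\omega_jt+c\quad(j=1,2),\qquad\psi_3=2\psi_1,
$$
where $\omega_1\ne\omega_2$ and, for instance, $c=2$. We show that the linearized operator then has an infinite-dimensional kernel, even with observation on the whole boundary.

For $\dot s=\dot\eta=0$, the linearized equations of [1] are
$$
b^0\partial_t^2\dot u_j-s^0\Delta\dot u_j-\Delta\partial_t\dot u_j+\dot b\,\phi\,\psi_j''=0. \tag{16}
$$
Put $\mathcal L_j^\pm=-\omega_j^2b^0-(s^0\pm i\omega_j)\Delta$. In the setting of [1], the function $\phi$ is continuous in $\Omega$ and nonzero a.e. So it is bounded away from zero on some ball $B\subset\Omega$. For real $0\ne\chi\in C_c^\infty(B)$, define
$$
\dot b=\phi^{-1}\mathcal L_1^+\mathcal L_1^-\mathcal L_2^+\mathcal L_2^-\chi,\qquad
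\dot u_j=\omega_j^2\operatorname{Re}\big(e^{i\omega_jt}\mathcal L_j^-\mathcal L_{3-j}^+\mathcal L_{3-j}^-\chi\big)\quad(j=1,2),\qquad
\dot u_3=2\dot u_1.
$$
These functions are real and solve (16). The $\dot u_j$ are periodic and vanish near $\partial\Omega$. Yet $\dot b\ne0$, because a nonzero constant-coefficient differential operator is injective on $C_c^\infty$.

The step that fails in [1] is the analytic continuation in $1/z$ from the points $1/(im\omega_j)$, $m\in\mathbb N$. These points accumulate only at $1/z=0$, where the function being continued need not be analytic. Theorem 1(c) supplies a valid linearized uniqueness statement, at every admissible coefficient triple and at a true solution of (1).
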